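\documentclass[12pt,twoside]{amsart}
\usepackage{latexsym,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\NEXP}{\mathrm{NEXP}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Recognizing shellable graphs is NEXP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is shellable if its independent sets form a shellable simplicial
complex. We prove that deciding whether a graph is shellable is complete
for nondeterministic exponential time. This remains true for graphs that
are perfect, Cohen-Macaulay over every field, and of bounded bandwidth,
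and for graded Cohen-Macaulay posets of bounded width. It follows, with no
unproved hypothesis, that neither shellability nor its failure can be
characterized by certificates that are checkable in polynomial time. We
also show that no algorithm decides whether all members of a periodic
family of Cohen-Macaulay graphs are shellable.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite simple graph, and let $\Delta_G$ be the simplicial
complex of its independent sets. The Stanley-Reisner ideal of $\Delta_G$
is the edge ideal $I(G)$. One says that $G$ is {\it shellable} if
$\Delta_G$ is shellable in the sense of Bj\"orner and Wachs \cite{BW}, and
that $G$ is {\it (sequentially) Cohen-Macaulay} if the quotient by $I(G)$
has that property.

Van Tuyl and Villarreal \cite{VTV} introduced shellable graphs and set out
to determine which families of graphs are shellable. They proved that
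chordal graphs are shellable, gave a recursive test for bipartite graphs,
and showed that a bipartite graph is shellable exactly when it is
sequentially Cohen-Macaulay. Many classifications of this kind are now
known; see \cite{HH,HMT,VT09,Wo}. In each of them the algebraic property
and shellability coincide. A recent census \cite{VT26} shows that, on at
most eleven vertices, every graph that is Cohen-Macaulay over all fields
is shellable.

The strongest negative result we know of is due to Goaoc, Pat\'ak,
Pat\'akov\'a, Tancer and Wagner \cite{GPPTW}, who proved that shellability
is $\NP$-complete for complexes given by their facets (see also
\cite{PT,SW}). Their complexes are barycentric subdivisions, so
shellability of graphs and of posets is $\NP$-hard. This does not rule out
a classification. It leaves room for a criterion like that of Herzog and
Hibi \cite{HH}, which asks for a labeling of the vertices with easily
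checked properties. In this paper we show that no such criterion exists,
by finding the exact complexity of the problem.

Recall that $\NEXP$ is the class of problems solvable in nondeterministic
time $2^{\mathrm{poly}}$. A graph has {\it bandwidth} at most $b$ if its
vertices can be numbered so that adjacent vertices have numbers differing
by at most $b$. Bounded bandwidth implies bounded degree, treewidth and
chromatic number. Our main result is:

\begin{theorem}[Theorem \ref{main}]
Deciding whether a graph is shellable is $\NEXP$-complete. There is a
constant $b$ such that the problem remains $\NEXP$-hard for graphs that
are simultaneously perfect, Cohen-Macaulay over every field, and of
bandwidth at most $b$.
\end{theorem}

Our graphs are incomparability graphs, so we also settle the question in
the classical setting of Bj\"orner \cite{Bj}.

\begin{theorem}[Theorem \ref{main}]
Deciding whether a poset is shellable is $\NEXP$-complete, even for graded
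posets of width at most $b$ that are Cohen-Macaulay over every field.
\end{theorem}

Unlike $\NP$-hardness, these statements have unconditional consequences.
The obvious certificate of shellability, an ordered list of all the
facets, turns out to be optimal up to the constant in the exponent.

\begin{theorem}[Corollary \ref{lower}]
The class of shellable graphs lies neither in $\NP$ nor in $\mathrm{coNP}$.
Moreover, there is a constant $c>1$ such that no nondeterministic algorithm
recognizes the shellable graphs on $v$ vertices in time $O(c^v)$.
\end{theorem}

For families of graphs the situation is worse still.

\begin{theorem}[Corollary \ref{undecidable}]
No algorithm decides whether all the graphs in a given periodic family of
Cohen-Macaulay graphs are shellable.
\end{theorem}

In Section 2 we describe $\NEXP$ by simple rewriting programs. In Section 3
we attach to a program a graded poset, some of whose maximal chains spell
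out the configurations of the program. In Section 4 we prove that these
chains can be shelled, relative to all the others, exactly when the program
accepts. In Section 5 we enlarge the poset so that an arbitrary shelling
must respect this relative structure. The theorems are deduced in
Section 6.

Some ideas come from earlier work. The scheme of making choices, checking
them, and then unlocking everything that is left is that of
\cite{GPPTW,SW}, and relative shellings were applied to it in \cite{SW}.
The complex $D$ of Section 5 is a quadrangulated form of Hachimori's
modified dunce hat with one free edge \cite[Section 5.3]{Ha}. It is a
familiar principle that succinct inputs can raise $\NP$ to $\NEXP$
\cite{PY}, and graphs serve as succinct descriptions of complexes in work
on clique homology \cite{CK}. The difficulty here is that a graph is a far
weaker description than a circuit, and that every link of the resulting
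complex has to be controlled.

\section{Shellings and programs}

The {\it order complex} $\Delta(P)$ of a finite poset $P$ consists of its
chains. It equals $\Delta_G$, where $G$ is the incomparability graph of
$P$. We call $P$ shellable or Cohen-Macaulay when $\Delta(P)$ is. We will
need shellings of families that are not closed under taking subsets.

\begin{definition}
Let $\F$ be a finite family of finite sets, and order its maximal members
as $F_1,F_2,\ldots$. A member of $\F$ is {\it new at} $F_j$ if it is
contained in $F_j$ and in no earlier $F_i$. The ordering is a
{\it shelling} if, for every $j$, the members new at $F_j$ form an interval
$[R(F_j),F_j]=\{H \mid R(F_j)\subseteq H\subseteq F_j\}$.
\end{definition}

For a simplicial complex this is equivalent to the usual definition
\cite[Section 2]{BW}. For the difference of two complexes it is a relative
shelling \cite[III.7]{St}. We use two standard facts: a shelling of a
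complex induces a shelling of each link, and a pure shellable
$2$-dimensional complex has $H_1=0$.

Fix disjoint nonempty finite sets $\Sigma$ of {\it letters} and $X$ of
{\it states}, and a state $d\in X$. A {\it term} is a string $xa$ or $ax$
with $x\in X$ and $a\in\Sigma$.

\begin{definition}
A {\it program} $\Pi$ of length $n\geq 1$ assigns a set of rules to each
{\it position} $p\in\{0,\ldots,n-1\}$. A rule is either
\begin{itemize}
\item an {\it implication} $\alpha,\beta\Rightarrow\gamma$, where $\gamma$
is a term and each of $\alpha,\beta$ is a term or the symbol $\top$, or
\item a {\it choice} $\alpha\mid\beta$, where $\alpha$ and $\beta$ are
terms.
\end{itemize}
A {\it configuration} is a string of $n$ letters and one state. An
{\it instance} of a rule at position $p$ is given by a context
$(U,V)\in\Sigma^p\times\Sigma^{n-p-1}$, in which a term $\alpha$ stands for
the configuration $U\alpha V$. A {\it selection} picks one of the two
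configurations in every instance of every choice. The {\it derived}
configurations form the smallest set that contains those selected and is
closed under all instances of implications; the premise $\top$ always
holds. The program {\it accepts} if, for some selection, a configuration
with state $d$ is derived.
\end{definition}

We abbreviate $\alpha,\alpha\Rightarrow\gamma$ to $\alpha\Rightarrow\gamma$.
We always assume that every position carries the rules
\begin{equation}\label{flood}
da\Rightarrow bd,\qquad bd\Rightarrow da,\qquad da\Rightarrow xa,\qquad
ad\Rightarrow ax
\end{equation}
for all $a,b\in\Sigma$ and $x\in X$. They do not affect acceptance. They
ensure that every configuration can be derived from any one configuration
with state $d$.

\begin{lemma}\label{programs}
Let $\mathcal L$ be a language in $\mathrm{NTIME}(2^{m^k})$, where $m$ is
the input length and $k\geq1$. There are sets $\Sigma$ and $X$, and a
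polynomial-time map sending each input $w$ to a program of length
$O(m^k)$, such that the program accepts if and only if $w\in\mathcal L$.
\end{lemma}

\begin{proof}
An accepting computation table of a one-tape machine for $\mathcal L$ has
$2^{O(m^k)}$ entries, so it can be encoded by a function
$f\colon\{0,1\}^n\to\{0,1\}$ with $n=O(m^k)$. Its correctness is a
conjunction of local conditions. Taking $n$ large enough, a deterministic
machine $M$ with $n$ tape cells can check them one after another by
querying $f$. Thus $w\in\mathcal L$ if and only if $M$ accepts for some
$f$.

We normalize $M$ as follows. Its alphabet is $\Sigma=\{0,1\}\times\Theta$,
where $\Theta$ has a blank symbol $\square$. Its transitions have the form
$xa\to bx'$ or $ax\to x'b$. It starts in the configuration
$w_1\cdots w_n\,q_{\rm start}$, where the $w_i$ are computed from $w$, and
it accepts by entering the state $d$. It makes a query by entering a state
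$q$ at the right end of the tape. It then passes to the state $q_\epsilon$,
where $\epsilon$ is the value of $f$ on the first track.

Add three states $\iota,\ell_0,\ell_1$. The program has the transitions of
$M$ as implications at all positions, together with the following rules,
for all $a\in\Sigma$, $\theta\in\Theta$ and $\delta,\epsilon\in\{0,1\}$:
\begin{itemize}
\item at position $0$, the rules $\top\Rightarrow\iota a$ and
$\ell_0a\mid\ell_1a$;
\item at each position $p<n-1$, the rule $\iota a\Rightarrow w_{p+1}\iota$;
\item at each position, the rule
$\ell_\epsilon(\delta,\square)\Rightarrow(\delta,\theta)\ell_\epsilon$;
\item at position $n-1$, the rules $\iota a\Rightarrow w_nq_{\rm start}$
and $aq,\,a\ell_\epsilon\Rightarrow aq_\epsilon$.
\end{itemize}
The selections made on tapes with a blank second track define a function
$f$, and every $f$ arises in this way. Without the rules \eqref{flood}, the
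configuration $U\ell_\epsilon$ is derived exactly when $f$ takes the value
$\epsilon$ on the first track of $U$. So the derived configurations whose
state belongs to $M$ are those in the run of $M$ with oracle $f$.
\end{proof}

\section{The poset of a program}

Fix a program $\Pi$ of length $n$, and set $N=n+2$. In this section we
build a graded poset $P$ with ranks $0,\ldots,N$ and describe its chains.

To each rule at each position we attach a {\it gate}. This is a connected
bipartite graph with labeled edges, whose two sides are called {\it rows}
and {\it columns}. Different gates are disjoint.
\begin{itemize}
\item The gate of $\alpha,\beta\Rightarrow\gamma$ is a hexagon with edges
labeled $\alpha,\alpha,\beta,\beta,\top,\gamma$.
\item The gate of $\alpha\mid\beta$ consists of two disjoint $4$-cycles,
labeled $\top,\top,\top,\alpha$ and $\top,\top,\top,\beta$, and one edge
joining them. This edge, the {\it bridge}, is labeled $da_0$ for a fixed
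letter $a_0$.
\end{itemize}

The elements of $P$ are listed below; a subscript gives the rank.
\begin{itemize}
\item {\it Fillers} $s_i$ and $c_i$, for $0\le i\le N$. All other elements
are called {\it ordinary}.
\item {\it Left letters} $a_i^L$ and {\it right letters} $a_i^R$, for
$a\in\Sigma$ and $1\le i\le N$, and one more left letter $\#$ of rank $0$.
\item Elements $o_i$, for $0\le i\le N-2$.
\item {\it Openers}: elements $x_i^+$, for $x\in X$ and $1\le i\le N-1$,
and the rows of the gates at position $p$, which have rank $p+1$.
\item {\it Closers}: elements $x_i^-$, for $x\in X$ and $2\le i\le N$, and
the columns of the gates at position $p$, which have rank $p+3$.
\item {\it Hubs} and {\it seeds}, which we define next.
\end{itemize}

Let $0\le p\le n-1$. A {\it pair} $(\lambda,\rho)$ at position $p$ consists
of a left letter or opener $\lambda$ of rank $p+1$ and a right letter or
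closer $\rho$ of rank $p+3$, not both letters. We identify the terms $xa$
and $ax$ with the pairs $(x^+,a^R)$ and $(a^L,x^-)$. A {\it port} is a pair
formed by a row and a column of the same gate, other than an edge labeled
$\top$. A port is {\it idle} if it is not an edge of the gate. A pair that
is neither a term nor a port is {\it free}. In rank $p+2$ we place:
\begin{itemize}
\item for each gate, a {\it main hub}, which covers the rows of the gate
and is covered by its columns;
\item for each port $(\xi,\zeta)$ labeled by a term $(\lambda,\rho)$, a
{\it wire hub}, which covers $\xi,\lambda$ and is covered by $\zeta,\rho$;
\item for each free pair $(\lambda,\rho)$, a {\it seed}, which covers
$\lambda$ and is covered by $\rho$.
\end{itemize}
The remaining cover relations between ranks $i-1$ and $i$ are these.
\begin{itemize}
\item $x_{i-1}^+$ is covered by $x_i^-$.
\item Every left letter is covered by all left letters, all openers, and
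$o_i$. Every right letter and every closer is covered by all right letters.
\item Both fillers are covered by all elements other than hubs and closers.
In addition, $c_{i-1}$ is covered by all closers.
\item $s_i$ covers all elements other than hubs and openers.
\end{itemize}
Every element has a lower cover and an upper cover, except in the extreme
ranks. So $P$ is graded.

Let $\varphi$ be a chain of ordinary elements. A filler is {\it allowed}
for $\varphi$ if it is comparable with every element of $\varphi$. A rank
is {\it open} if it contains an allowed filler, and {\it closed} otherwise.
The maximal intervals of closed ranks are the {\it windows} of $\varphi$.

\begin{lemma}\label{closed}
The rank $i$ is closed for $\varphi$ if and only if one of the following
holds:
\begin{enumerate}
\item $\varphi$ has an element of rank $i$;
\item $\varphi$ has an opener or hub of rank $i-1$, or a hub of rank $i+1$;
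\item $\varphi$ has a closer of rank $i+1$, and the rank $i-1$ is closed.
\end{enumerate}
If $i$ is open, then $s_i$ is allowed if and only if $\varphi$ has no
closer of rank $i+1$, and $c_i$ is allowed if and only if $i=0$ or $i-1$ is
open.
\end{lemma}

\begin{proof}
Every opener is covered by a closer or a seed. A hub covers only left
letters and openers, and is covered only by right letters and closers.
Hence the fillers incomparable with an ordinary element $v$ of rank $j$ are
exactly the following: $s_j$, $c_j$ and $c_{j+1}$; also $s_{j+1}$ and
$c_{j+2}$ if $v$ is an opener or hub; also $s_{j-1}$ if $v$ is a closer or
hub; and also $c_{j-1}$ if $v$ is a hub.

So (1) and (2) each exclude both fillers of rank $i$. Suppose they fail.
Then $s_i$ is excluded precisely by a closer of rank $i+1$, and $c_i$
precisely by an element of rank $i-1$ or an opener or hub of rank $i-2$. By
induction on $i$, and because $\varphi$ has no element of rank $i$, the
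latter happens exactly when $i-1$ is closed.
\end{proof}

For an interval $J$ of ranks, let $\Q(J)$ be the family of ordinary chains
whose set of closed ranks is $J$. A {\it word} of $\Q(J)$ is a member with
an element in every rank of $J$. We write chains as strings. From now on
$U$ denotes a string of left letters and $V$ a string of right letters,
each in consecutive ranks and possibly empty.

\begin{lemma}\label{words}
{\rm (a)} The ordinary chains with windows $J_1,\ldots,J_m$ are the unions
of chains $\varphi_l\in\Q(J_l)$, subject to one condition: if a single rank
separates $J_l$ from the preceding window, then $\varphi_l$ has no closer
in the first rank of $J_l$.

{\rm (b)} Every member of $\Q(J)$ is contained in a word.

{\rm (c)} The words of $\Q(J)$, and the other members of $\Q(J)$ that they
contain, are as follows.
\begin{enumerate}
\item[\rm I.] $Ux^+x^-V$. It contains $Ux^+V$ and, if $U$ is nonempty,
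$Ux^-V$.
\item[\rm II.] $U\lambda h\rho V$, with $h$ a hub. It contains
$U\lambda hV$, $Uh\rho V$, $UhV$ and $U\lambda\rho V$.
\item[\rm III.] $U\lambda e\rho V$ with $e$ a seed, or $U\lambda e$ with
$e$ a seed and $\lambda$ an opener. It contains the chain obtained by
deleting $e$.
\item[\rm IV.] All other words. These contain no other member. They include
$U$, $Uo_i$, and the words that begin with a closer.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{closed}, a rank is closed on account of elements in its
own window, and (3) shows that the condition is necessary. Conversely,
given the $\varphi_l$, put $s_i$ in each rank $i$ outside the windows,
except that we put $c_i$ immediately below a closer. The result is a chain.
So the union of the $\varphi_l$ is a chain for which these ranks are open.

(b) Take $m=1$ and extend the chain just built to a maximal chain. Its
elements with ranks in $J$ are ordinary, and they form a word.

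(c) A word cannot begin with a hub, nor end with a hub or an opener. By the
cover relations it is a segment of a string $Uo_i$, $U$, $V$, $Ux^+x^-V$,
$U\lambda h\rho V$ or $U\lambda e\rho V$. Lemma \ref{closed} shows which
elements can be deleted without opening a rank. In type II we use that
$\lambda$ and $\rho$ are never both letters.
\end{proof}

\section{Shelling a window}

Write $\Q=\Q([0,N])$. In this section we show that shelling $\Q$ amounts to
running $\Pi$, and that all the other families $\Q(J)$ are shellable.

A word $Ux^+x^-V$ of type I is called a {\it configuration} of $J$ and is
denoted by $UxV$. For $J=[0,N]$ these are the configurations of $\Pi$,
preceded by $\#$. The chains $Ux^+V$, $Ux^-V$, $U\lambda\rho V$ and
$U\lambda$ that occur in Lemma \ref{words}(c) are called {\it signals}.
They are minimal members of $\Q(J)$.

A hub $h$, together with strings $U,V$ filling the rest of $J$ as in type
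II, is a {\it hub instance}. We view it as the complete bipartite graph
between the lower and the upper covers of $h$. The edge $\lambda\rho$ is
the word $U\lambda h\rho V$, and its signal is $U\lambda\rho V$. If
$(\lambda,\rho)$ is a term $\alpha$, this is a signal of the configuration
$U\alpha V$.

Suppose some words have been placed in order. A member of $\Q(J)$ is
{\it present} if it lies in a placed word. A vertex of a hub instance is
{\it reached} if it lies on a placed edge of that instance. A word
{\it may be placed} next if its new members form an interval.

\begin{lemma}\label{steps}
Words of types {\rm III} and {\rm IV} may always be placed, and so may
words of type {\rm I} with $U$ empty. Any other word of type {\rm I} may be
placed if and only if one of its two signals is present. An edge of a hub
instance may be placed if and only if one of the following holds:
\begin{itemize}
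\item {\rm (start)} its signal is present and no vertex of the instance is
reached;
\item {\rm (extend)} its signal is present and exactly one of its ends is
reached;
\item {\rm (fire)} both of its ends are reached.
\end{itemize}
\end{lemma}

\begin{proof}
Only type II needs comment. The ends $\lambda$ and $\rho$ are reached when
$U\lambda hV$ and $Uh\rho V$, respectively, are present. If the signal is
new, it must be the bottom of the interval, and this means that both ends
are reached. If the signal is present, the new members lie between $UhV$
and the word. They form an interval unless $UhV$ is present and neither end
is reached.
\end{proof}

Let $C(\Q)$ be the chain complex over $\mathbb Z$ spanned by $\Q$, with the
simplicial boundary map in which terms outside $\Q$ are omitted. Fix a
signal $\sigma=Ud^+V$ of $\Q$ with $V$ nonempty.

\begin{theorem}\label{window}
{\rm (a)} If $J\neq[0,N]$, then $\Q(J)$ has a shelling in which the words
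$Uo_i$ come first.

{\rm (b)} The family $\Q$ is shellable if and only if $\Pi$ accepts.

{\rm (c)} The family $\Q\setminus\{\sigma\}$ is shellable, and $\sigma$ is
a boundary in $C(\Q)$.
\end{theorem}

\begin{proof}
We first describe a way of placing words, for any $J$. Begin with the words
of type IV, taking the $Uo_i$ first, and then those of type III. The
signals of all free pairs are now present. From then on, place each word of
type I as soon as Lemma \ref{steps} permits. The signals of a configuration
thus become present together, and we then call the configuration present.

Suppose that a cycle in an untouched hub instance has all its signals
present, with at most one exception. We can place its edges in cyclic
order, ending with the exception, whose signal then becomes present. Call
this {\it running} the cycle. A wire hub instance is a $4$-cycle formed by
a port, its term, and two free pairs. We run it as soon as the signal of
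the port or of the term is present. Consequently:
\begin{itemize}
\item if the premises of an instance of an implication are present, then
running its hexagon makes the conclusion present;
\item in an instance of a choice, running one of the two $4$-cycles makes
the corresponding configuration present.
\end{itemize}
This applies to all rules whose three ranks lie in $J$.

Once all configurations of $J$ are present, we can finish the shelling.
Indeed, only edges of main hubs remain, and the signals of all edges of the
gates are present. Gates are connected, so in each instance we can start if
necessary, extend until all vertices are reached, and then fire the
remaining edges.

(a) Let $J=[j,k]$. If $j>0$, the configurations $xV$ may be placed at once.
If $k<N$, the configurations $Ux$ become present through words $Ux^+e$,
where $e$ is the seed of the free pair $(x^+_{k-1},x^-_{k+1})$. If $J$ has
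at most two nonzero ranks, this accounts for all configurations. Otherwise
some configuration with state $d$ is present, and the rules \eqref{flood}
make all the others present.

(c) A shelling of $\Q\setminus\{\sigma\}$ is governed by Lemma \ref{steps},
with $\sigma$ regarded as present from the outset. So \eqref{flood} again
gives a shelling.

The signal of a free pair is, up to sign, the boundary of a word of type
III. The alternating sum of the edges of a cycle in a hub instance has as
its boundary, up to sign, the alternating sum of their signals. For a wire
hub this shows that the signal of a port is congruent, modulo boundaries,
to minus the signal of its term. Now consider the instance of the rule
$da\Rightarrow da$ in which the term has signal $\sigma$. Five of the six
edges of its hexagon are labeled $da$ and the sixth is free. The
alternating sum of their signals is therefore congruent to $\pm\sigma$, and
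so $\sigma$ is a boundary.

(b) If $\Pi$ accepts, run the $4$-cycles of an accepting selection and
follow the derivation. By \eqref{flood}, all configurations become present.

Conversely, take a shelling of $\Q$. In each instance of a choice, look at
the first edge placed in the instance of its main hub, and select the term
on the $4$-cycle containing the row of that edge. Suppose that no
configuration with state $d$ is derived from this selection. Call a signal
{\it good} if it belongs to a free pair, to an idle port, to a derived
configuration, or to a port whose label, in the given context, is derived.
The signal $\sigma$ is not good, so there is a first word $F$ that makes a
bad signal present.

Since rank $N$ contains no seeds, the words of type III in $\Q$ contain
only signals of free pairs. Every $U$ contains $\#$, so a word of type I
requires one of its signals to be present already, and then both are good.
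Thus $F$ is an edge that is fired in some hub instance.

The edges previously placed in this instance by starting and extending form
a tree $T$ on the reached vertices. Their signals were present before they
were placed, so they are good. None of them is an idle port, because the
signal of an idle port lies in only one word. The edge $F$ is not an idle
port either, since its signal is bad, and it closes a cycle with edges of
$T$. There are three cases.
\begin{itemize}
\item The hub is a wire hub. The cycle contains both the port and its term,
and the signal of one is good if and only if the signal of the other is.
\item The hub is the main hub of an implication. The cycle is the hexagon.
Each premise labels two edges, so it labels an edge of $T$ and therefore
holds. Hence the conclusion is derived, and all six signals are good.
\item The hub is the main hub of a choice. The signal of the bridge is bad,
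so $T$ lies in the selected $4$-cycle. Then so does $F$, and all four
signals of this cycle are good.
\end{itemize}
In each case the signal of $F$ is good, a contradiction. So $\Pi$ accepts.
\end{proof}

\section{Forcing the order of a shelling}

Let $\B=\Delta(P)\setminus\Q$. This is the subcomplex generated by the
maximal chains that contain a filler. We will see that $\B$ is always
shellable. However, a shelling of $\Delta(P)$ need not begin with $\B$, and
so need not induce a shelling of $\Q$. We now enlarge $P$ to overcome this.

Call $u\in P$ {\it guarded} if it is a left letter or an opener, of rank
$r\le N-2$. For such $u$, put
\[
o=o_r,\qquad
z=\begin{cases}c_{r+2}&\text{if $u$ is a left letter,}\\
s_{r+2}&\text{if $u$ is an opener.}\end{cases}
\]
The elements $o$ and $u$ have the same lower covers, and both lie below
$z$. Let $L_u$ be the complex of chains all of whose elements lie below $u$
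or above $z$. Given a shelling, write $t(\psi)$ for the index of the first
facet that contains the face $\psi$. We consider the condition
\begin{equation}\label{star}
t(\varphi\cup\{o,z\})<t(\varphi\cup\{u\})=t(\varphi\cup\{u,z\})
\quad\text{for all }\varphi\in L_u.
\end{equation}

\begin{lemma}\label{base}
The complex $\B$ has a shelling that satisfies \eqref{star} for every
guarded $u$.
\end{lemma}

\begin{proof}
Fix shellings of the $\Q(J)$ as in Theorem \ref{window}(a). Group the
facets of $\B$ according to the set of ranks occupied by fillers, and list
larger sets first. Within a group, order the facets lexicographically by
the words in their windows. Break the remaining ties lexicographically by
the fillers, with $c_i$ before $s_i$.

Let $\psi\in\B$ have ordinary part $\psi_0$. A facet containing $\psi$ can
have fillers only in the open ranks of $\psi_0$. By Lemmas \ref{closed} and
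\ref{words}, the first such facet is obtained as follows. In each window
$J$ of $\psi_0$, take the first word containing the part of $\psi_0$ in
$J$. In each open rank $i$ not used by $\psi$, take $c_i$ if it is allowed,
and $s_i$ otherwise. Here we use that a word beginning with a closer
contains no other member of $\Q(J)$, so that passing from $\psi_0$ to these
words does not change the allowed fillers.

It follows that the faces new at a facet $F$ are those that contain $R(W)$
for each word $W$ of $F$, and contain each $s_i\in F$ for which $c_i$ is
allowed. They form an interval, so we have a shelling.

Now let $\varphi\in L_u$. For the ordinary part of $\varphi\cup\{u\}$, the
rank $r+2$ is open. The rank $r+1$ is open if $u$ is a letter, and closed
if $u$ is an opener. In both cases the first facet containing
$\varphi\cup\{u\}$ contains $z$, which gives the equality in \eqref{star}.

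If $u$ is an opener, replacing $u$ by $o$ strictly enlarges the set of open
ranks, and the inequality follows. If $u$ is a letter, the replacement does
not change the open ranks. The window containing $r$ then ends at $r$, so
the part of $\varphi\cup\{u\}$ in it is a word $Uu$. This is replaced by
the earlier word $Uo$, and the inequality follows again.
\end{proof}

Let $D$ be the poset with minimal elements $o,u,1,2$, maximal elements
$z,3,4,5$, and middle elements $m_1,\ldots,m_8$, with the following cover
relations:
\[
\begin{array}{c|cccccccc}
 &m_1&m_2&m_3&m_4&m_5&m_6&m_7&m_8\\ \hline
\text{covered by}&z,3&3,4&3,4&3,5&z,5&4,5&z,4&z,5\\
\text{covers}&o,1&u,1&o,u&o,u&o,1&1,2&o,2&u,2
\end{array}
\]
We also write $D$ for its order complex. It is a union of eight squares,
each cut into four triangles around its center $m_j$. The vertices other
than $o,u,z$ are called {\it private}. Let $D^\circ$ be the family of faces
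of $D$ not contained in $\{o,z\}$.

\begin{lemma}\label{hat}
{\rm (a)} The family $D^\circ$ is shellable.

{\rm (b)} Let $\Gamma\supseteq D$ be a pure $2$-dimensional complex in
which every triangle with a private vertex belongs to $D$. Then, in every
shelling of $\Gamma$, the first triangle containing $u$ belongs to $D$.
\end{lemma}

\begin{proof}
(a) The eight squares meet the union of the edge $oz$ and the preceding
squares in the paths
\[
oz,\quad 13,\quad o3u4,\quad o3u,\quad 1zo5,\quad 415,\quad zo42,\quad
u52z,
\]
respectively. Add the four triangles of each square in cyclic order,
beginning with those along the path. This is a shelling of $D^\circ$. No
triangle is attached along its whole boundary, so we also get $H_2(D)=0$.

(b) The table shows that $uz$ is the only edge of $D$ lying in just one
triangle of $D$. Also, $oz$ and $uz$ are the only edges of $D$ that can lie
in a triangle outside $D$.

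Let $\tau$ be the last triangle of $D$ in the shelling. Suppose that all
its edges lie in earlier triangles. The earlier triangles form a complex
with $H_1=0$, so $\tau$ occurs in a $2$-cycle of $\Gamma$. The part of this
cycle in $D$ has its boundary supported on the path $ozu$, so it is itself
a cycle. This contradicts $H_2(D)=0$. Hence some edge is new at $\tau$, and
it must be $uz$.

Let $\tau'$ be the first triangle of $D$ containing $u$. If $u$ is not new
at $\tau'$, then $R(\tau')$ contains a vertex $v\neq u$. The edge
$\tau'\setminus\{v\}$ contains $u$ and lies in an earlier triangle, which
is necessarily outside $D$. So this edge is $uz$. But $uz$ is new at
$\tau$, which does not precede $\tau'$, a contradiction.
\end{proof}

We go through the guarded elements $u$ in order of increasing rank. For
each one we attach a copy $D_u$ of $D$ to the current poset, identifying
$o,u,z$ with the elements of the same names. The private minimal elements
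are given the same lower covers as $u$, and the private maximal elements
are given the same upper covers as $z$. Call the resulting graded poset
$\widehat P$, and put $\widehat\B=\Delta(\widehat P)\setminus\Q$.

One attachment creates no relations between old elements. It adds to the
order complex the faces of the join $D_u*L_u$, where $L_u$ is computed in
the current poset. The old faces of this join lie in the join of the path
$ozu$ with $L_u$. They can be extended by the filler $z$, so they are not
in $\Q$. Thus $\widehat\B$ is a subcomplex, and the only facets of
$\Delta(\widehat P)$ containing members of $\Q$ are the words of $\Q$.
Later attachments give the private elements of $D_u$ no further covers
within the three ranks of $D_u$.

\begin{lemma}\label{insert}
The complex $\widehat\B$ is pure of dimension $N$ and shellable.
\end{lemma}

\begin{proof}
We start from Lemma \ref{base}. We show that attaching $D_u$ preserves the
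following property: the complement of $\Q$ has a shelling by maximal chains
that satisfies \eqref{star} for all guarded elements not yet treated.

Let $r$ be the rank of $u$. For a facet $\Lambda$ of $L_u$, let $F_\Lambda$
be the first facet containing $\Lambda\cup\{u\}$. By \eqref{star} we have
$F_\Lambda=\Lambda\cup\{u,m,z\}$ for some $m$, and $\Lambda\cup\{o,z\}$
lies in an earlier facet. Hence $R(F_\Lambda)=R_\Lambda\cup\{u\}$ with
$R_\Lambda\subseteq\Lambda$. For any $\varphi\in L_u$, the first facet
containing $\varphi\cup\{u\}$ contains $z$, so it is one of the
$F_\Lambda$. It equals $F_\Lambda$ exactly when
$\varphi\in[R_\Lambda,\Lambda]$.

Immediately before each $F_\Lambda$, insert the facets $\tau\cup\Lambda$,
where $\tau$ runs through a fixed shelling of $D_u^\circ$. Call a face
{\it special} if it has the form $\omega\cup\varphi$ with
$\omega\in D_u^\circ$ and $\varphi\in L_u$. Every face with a private
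vertex of $D_u$ is special. The old special faces are those with
$\omega=\{u\}$ or $\omega=\{u,z\}$. The faces new at $\tau\cup\Lambda$ are
the $\omega\cup\varphi$ with $\omega\in[R(\tau),\tau]$ and
$\varphi\in[R_\Lambda,\Lambda]$. The faces new at $F_\Lambda$ now form the
interval $[R_\Lambda\cup\{u,m\},F_\Lambda]$. Nothing changes at the other
facets. So we have a shelling. If we give the inserted facets fractional
indices, then the new function $t'$ agrees with $t$ on non-special faces,
while on special faces
\begin{equation}\label{time}
t'(\omega\cup\varphi)=t(\varphi\cup\{u\})-\varepsilon(\omega),
\end{equation}
where $0<\varepsilon(\omega)<1$ depends only on $\omega$.

Let $u'$ be a guarded element not yet treated, of rank $r'\ge r$, with
associated elements $o'$ and $z'$. Let $\varphi'\in L_{u'}$, computed in
the new poset, and consider the three faces
\[
\varphi'\cup\{o',z'\},\qquad\varphi'\cup\{u'\},\qquad
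\varphi'\cup\{u',z'\}.
\]
If $r'\le r+2$, none of them is special, as one sees from their elements of
ranks $r,r+1,r+2$. If $r'\ge r+3$, then $o',u',z'$ all lie above $z$. So
either none of the three faces is special, or all are special with the same
$\omega\subseteq\varphi'$. When none is special, \eqref{star} persists.
When all are, it follows from \eqref{time} and the old condition
\eqref{star} for the face $(\varphi'\setminus\omega)\cup\{u\}$ of $L_{u'}$.
\end{proof}

We can now relate $\widehat P$ to the program.

\begin{theorem}\label{reduction}
The poset $\widehat P$ is Cohen-Macaulay over every field. It is shellable
if and only if $\Pi$ accepts.
\end{theorem}

\begin{proof}
If $\Pi$ accepts, then a shelling of $\widehat\B$ followed by a shelling of
$\Q$ is a shelling of $\Delta(\widehat P)$. These exist by Lemma
\ref{insert} and Theorem \ref{window}(b).

Conversely, take any shelling of $\Delta(\widehat P)$. We claim that it
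induces a shelling of $\Q$; by Theorem \ref{window}(b), $\Pi$ then accepts.
We must show that $\Q\cap[R(F),F]$ is an interval for every word $F$ of
$\Q$. By Lemma \ref{words}(c), this can fail only in the following cases:
\begin{itemize}
\item $F=Ux^+x^-V$, and $UV$ is new at $F$;
\item $F=U\lambda h\rho V$, and $U\lambda V$ or $U\rho V$ is new at $F$.
\end{itemize}
In each case the new face $\psi$ misses exactly two consecutive ranks $r+1$
and $r+2$. Since $U$ is nonempty, $\psi$ has an element $u$ of rank $r$,
and $u$ is guarded. The element of $\psi$ of rank $r+3$, if there is one,
is a right letter, or else it is a closer and $u$ is a left letter. Either
way it covers the filler $z$ associated with $u$.

Therefore the link $\Gamma$ of $\psi\setminus\{u\}$ contains $D_u$ and
satisfies the hypothesis of Lemma \ref{hat}(b). Applied to the induced
shelling of $\Gamma$, the lemma shows that the first facet containing
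$\psi$ has a private vertex. So that facet is not $F$, and the claim
follows.

It remains to prove that $\widehat P$ is Cohen-Macaulay. Fix a face
$\varphi$. For each family $\F$ below, let $C_\varphi(\F)$ be spanned over
$\mathbb Z$ by the members of $\F$ containing $\varphi$, with all other
terms omitted from the boundary map. There are exact sequences
\[
0\to C_\varphi(\widehat\B)\to C_\varphi(\Delta(\widehat P))\to
C_\varphi(\Q)\to0,
\]
\[
0\to C_\varphi(\{\sigma\})\to C_\varphi(\Q)\to
C_\varphi(\Q\setminus\{\sigma\})\to0.
\]
A shelling of $\F$ filters $C_\varphi(\F)$ by intervals
$[R(F)\cup\varphi,F]$, each of which is acyclic or consists of $F$ alone.
By Lemma \ref{insert} and Theorem \ref{window}(c), the complexes
$C_\varphi(\widehat\B)$ and $C_\varphi(\Q\setminus\{\sigma\})$ thus have
homology only in the top degree. If $\varphi\subseteq\sigma$, then $\sigma$
is a boundary in $C_\varphi(\Q)$, since this is a quotient of $C(\Q)$.
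Otherwise $C_\varphi(\{\sigma\})=0$. Hence $C_\varphi(\Q)$, and then
$C_\varphi(\Delta(\widehat P))$, have homology only in the top degree. Up
to a shift, the last complex computes the reduced homology of the link of
$\varphi$. Reisner's criterion \cite{Re} finishes the proof.
\end{proof}

\section{Applications to the recognition of shellable graphs}

We now prove the results announced in the introduction.

\begin{theorem}\label{main}
Deciding whether a graph is shellable is $\NEXP$-complete under
polynomial-time many-one reductions, and so is deciding whether a poset is
shellable. There is a constant $b$ such that these problems remain
$\NEXP$-hard for the following inputs:
\begin{enumerate}
\item[\rm (a)] perfect graphs of bandwidth at most $b$ that are
Cohen-Macaulay over every field;
\item[\rm (b)] graded posets of width at most $b$ that are Cohen-Macaulay
over every field.
\end{enumerate}
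\end{theorem}

\begin{proof}
For a graph on $v$ vertices, one can list the maximal independent sets,
guess an ordering, and test it in time $2^{O(v)}$. So both problems are in
$\NEXP$.

Apply Lemma \ref{programs} to a fixed $\NEXP$-complete language. This fixes
$\Sigma$ and $X$, and hence bounds the number of rules at each position.
The number of elements in each rank of $\widehat P$ is then at most a
constant $b_0$, and $\widehat P$ can be built in polynomial time. Theorem
\ref{reduction} gives the required reduction.

Every element of rank $i$ lies below $s_{i+3}$ and above $s_{i-3}$,
whenever these exist. For ordinary elements this was shown in the proof of
Lemma \ref{closed}. A private element of $D_u$, where $u$ has rank $r$,
lies below $s_{r+3}$ and above $s_{r-1}$. So elements whose ranks differ by
at least $6$ are comparable. Therefore the width of $\widehat P$ and the
bandwidth of its incomparability graph are at most $b=6b_0$. Finally,
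incomparability graphs are perfect by Dilworth's theorem.
\end{proof}

\begin{corollary}\label{lower}
The class of shellable graphs lies neither in $\NP$ nor in $\mathrm{coNP}$.
There is a constant $c>1$ such that no nondeterministic algorithm
recognizes the shellable graphs on $v$ vertices in time $O(c^v)$. The same
statements hold for posets.
\end{corollary}

\begin{proof}
By the nondeterministic time hierarchy theorem \cite{SFM}, there is a
language in $\mathrm{NTIME}(2^m)$ that is not in $\mathrm{NTIME}(2^{m/2})$.
Lemma \ref{programs} with $k=1$ and Theorem \ref{reduction} reduce it to
the shellability of posets, and hence of graphs, with at most $Cm$
elements, for some constant $C$. So we may take $c=2^{1/(2C)}$. In
particular, neither problem is in $\NP$. If one of them were in
$\mathrm{coNP}$, we would have
$\NP\subseteq\NEXP\subseteq\mathrm{coNP}$. This gives
$\NP=\mathrm{coNP}$, and so the problem would be in $\NP$ after all.
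\end{proof}

\begin{remark}
Corollary \ref{lower} excludes every characterization of shellable graphs
or posets by a labeling, ordering or decomposition that has polynomial size
and can be checked in polynomial time. It likewise excludes a
characterization by obstructions of that kind. A recursion as in
\cite[Theorem 1.1]{VTV}, which passes in polynomial time to graphs with
fewer vertices, can be run in polynomial space. So no such recursion exists
for all graphs unless $\mathrm{PSPACE}=\NEXP$.
\end{remark}

\begin{remark}
A well-covered graph $G$ is shellable exactly when its cover ideal
$I(G)^\vee$ has linear quotients \cite[Theorem 1.4]{HHZ}. Given $G$, it is
therefore $\NEXP$-hard to decide whether $I(G)^\vee$ has linear quotients,
even when this ideal is known to have a linear resolution over every field.
\end{remark}

We end with families of graphs. A {\it periodic family} $G_1,G_2,\ldots$ is
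specified by three finite graphs $A,H,Z$ and three bipartite graphs, which
prescribe how to join $A$ to $H$, one copy of $H$ to the next, and $H$ to
$Z$. The graph $G_m$ is obtained by joining $A,H,\ldots,H,Z$ in a row, with
$m$ copies of $H$.

\begin{corollary}\label{undecidable}
No algorithm decides whether all members of a given periodic family are
shellable. This holds even for families whose members are all perfect and
Cohen-Macaulay over every field.
\end{corollary}

\begin{proof}
Let $T$ be a Turing machine with a one-way infinite tape, started on blank
input. Modify it to visit a fresh cell after each step, so that it halts if
and only if it uses only finitely many cells. Let $\Pi_n$ be the program of
length $n$ that writes a blank tape as in Lemma \ref{programs}, returns to
the left end, simulates $T$, and enters the state $d$ if the simulated head
reaches the right end. If $T$ never halts, then every $\Pi_n$ accepts. If
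$T$ halts, then $\Pi_n$ does not accept for large $n$.

The rules of $\Pi_n$ at positions $1,\ldots,n-2$ depend neither on the
position nor on $n$, and the rules at the two ends do not depend on $n$.
So, away from a bounded number of ranks at either end, the ranks of
$\widehat P$ and the covers between them repeat. Group these ranks in
blocks of six. Incomparable elements lie in the same block or in
consecutive blocks. Hence, for a suitable $n_0$, the incomparability graphs
associated with the programs $\Pi_{n_0+6m}$ form a periodic family that can
be computed from $T$. By Theorem \ref{reduction}, its members are
Cohen-Macaulay over every field, and they are all shellable if and only if
$T$ never halts.
\end{proof}

\begin{remark}
We have not tried to optimize $b$. Our graphs have bounded but large
chromatic number, whereas $2$-colorable graphs are classified in
\cite{VTV}. We do not know the complexity of shellability for $3$-colorable
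graphs or for planar graphs.
\end{remark}

\end{document}
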